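\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\def\e{\mathbb{E}}
\def\p{\mathbb{P}}
\def\R{\mathbb{R}}
\def\bG{\mathbf{G}}
\def\ind{\mathbf{1}}

\title[Density behaviour of the supremum]{Sharp conditions for the density behaviour of the supremum of a L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p_t$, $f_t$ and $\nu$ be the densities of a real L\'evy process, of its supremum and of its L\'evy measure. Chaumont and Ma{\l}ecki proved that if $p_t(x)$ is comparable to $t\nu(x)$ for bounded $t$ and large $x$, then so is $f_t(x)$, provided that $\nu$ is almost decreasing and doubling. For processes with transition densities, we prove this for every locally bounded $\nu$, and we show that it is false without local boundedness. We give necessary and sufficient conditions for such estimates, and for the exact asymptotics as $x\to\infty$, of $p_t$, $f_t$ and the entrance law of the reflected excursions. We also prove the small time conjecture of Chaumont and Ma{\l}ecki.
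\end{abstract}

\maketitle

\section{Introduction}

The law of the supremum $\overline X_t=\sup_{s\le t}X_s$ of a real L\'evy process $X$ is rarely explicit, and it is natural to compare it with the L\'evy measure $\nu$. For tails this is well understood: see \cite{RS} for subexponential and \cite{Gr} for convolution equivalent L\'evy measures. Densities are more delicate. After the stable case \cite{DS}, general results were obtained by Chaumont and Ma{\l}ecki \cite{CM}. Write $p_t(x)$, $f_t(x)$ and $\nu(x)$ for the densities of $X_t$, $\overline X_t$ and $\nu$. They showed that $p_t(x)\approx t\nu(x)$ implies $f_t(x)\approx t\nu(x)$, for bounded $t$ and $x$ away from the origin, provided that for every $r>0$,
\begin{equation}\label{CMhyp}
\nu(y)\le c(r)\nu(x)\quad\mbox{and}\quad \nu(x)\le c(r)\nu(2x),\qquad y>x>r.
\end{equation}
They also transferred the relation $p_t(x)\sim t\nu(x)$, $x\to\infty$, to $f_t$ when $\nu$ is moreover long-tailed and monotone. Condition (\ref{CMhyp}) excludes all L\'evy densities that decay faster than every power.

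In this paper we remove (\ref{CMhyp}). For a process with transition densities, $p_t\approx t\nu$ implies $f_t\approx t\nu$ as soon as $\nu$ is locally bounded on $(0,\infty)$, and a counterexample shows that this last assumption cannot be dropped. More precisely, each of the two estimates is equivalent to an explicit condition on $\nu$ together with the local boundedness of the density in question. We characterize the exact asymptotics in the same way, including exponentially decaying $\nu$. We also show that long-tailedness is necessary and sufficient for passing from $p_t\sim t\nu$ to $f_t\sim t\nu$. The entrance law $q_t^*$ of the excursions of $X$ above its infimum is treated at the same time, and we prove the conjecture of \cite{CM} on the weak limits of $q^*_t$ and of the law of $\overline X_t$ as $t\to0^+$.

Much more is known for $p_t$ than for $f_t$. Kaleta and Sztonyk \cite{KS1} characterized the estimate of $p_t$ by a convolution inequality, for symmetric L\'evy densities on $\R^d$ with a monotone profile and a regular exponent. Our condition is a one-sided form of theirs. For the asymptotics of $p_t$, see \cite{KS2}, \cite{Wa} on the half-line, and \cite{Ma} under monotonicity-type assumptions. For the entrance law, Cui, Wu and Xu \cite{CWX} recently obtained the asymptotics of $q_t^*((x,x+\delta])$ for processes with negative mean and locally regularly varying $\nu$. They also treat large times, which we do not consider.

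Our proofs rest on the fact that the three families of laws solve the same renewal equation at a first passage time. Splitting that passage according to the size of the last jump is an idea used in the proof of \cite[Proposition 3.2]{CM}. The use of convolution norms goes back to \cite{CNW}.

The renewal equation is stated in Section 2. Section 3 contains the main results, and Section 4 gives examples. The proofs are in Section 5.

\section{Notation and preliminary results}

As in \cite{CM}, {\it we assume throughout that $X$ is not a compound Poisson process and that $|X|$ is not a subordinator.} References to \cite{CM} follow the numbering of its arXiv version.

Let $L$ and $L^*$ be the local times of $X$ at its supremum and at its infimum $\underline X$, normalized by $\e\int_{[0,\infty)}e^{-t}dL_t=\e\int_{[0,\infty)}e^{-t}dL^*_t=1$. Let ${\tt d}^*$ be the drift of the inverse of $L^*$, let $n^*$ be the excursion measure of $X-\underline X$, and let $\zeta$ be the lifetime. Under $n^*$, the path is Markovian with the semigroup of $X$ killed on entering $(-\infty,0)$. Put
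\[q_t^*(dx)=n^*(X_t\in dx,\,t<\zeta),\qquad N^*(t)=\int_0^tn^*(s<\zeta)\,ds.\]
By \cite[Lemma 1]{Ch}, the renewal measure $g(dt,dx)=\e(dL_t;X_t\in dx)$ of the ascending ladder process equals ${\tt d}^*\delta_{(0,0)}+q_t^*(dx)\,dt$.

We study three families of measures, and their space-time versions:
\begin{gather*}
P_t(dx)=\p(X_t\in dx),\qquad F_t(dx)=\p(\overline X_t\in dx),\qquad Q_t(dx)=q_t^*(dx),\\
\mathbf P(dt,dx)=P_t(dx)\,dt,\qquad \mathbf F(dt,dx)=F_t(dx)\,dt,\qquad \mathbf Q=g.
\end{gather*}
{\it The letter $G$ stands for any one of $P,F,Q$.} We write $G_{[t]}=\bG([0,t]\times\cdot)$, and $m(t)=m_G(t)$ for its total mass. Thus
\[m_P(t)=m_F(t)=t,\qquad m_Q(t)={\tt d}^*+N^*(t).\]

Let $\check g(dt,dx)=\e(dL^*_t;X_t\in dx)$, which is carried by $\{x\le0\}$, and let $\check g_0=\check g(dt\times\R)\otimes\delta_0$. The Wiener--Hopf factorization (\cite[Chap.~VI]{Be}, \cite{Ch}) reads
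\begin{equation}\label{WH}
\mathbf P=g*\check g,\qquad \mathbf F=g*\check g_0.
\end{equation}
Let $\mu_s$ be the law of $X_s\vee0$. Spitzer's formula gives the Laplace transform of $\mathbf F$ as $\exp\int_0^\infty(e^{-qs}\,\e e^{-\lambda (X_s\vee0)}-e^{-s})\,ds/s$. Differentiating in $q$ yields
\begin{equation}\label{Sp}
tF_t=\int_0^t\mu_s*F_{t-s}\,ds.
\end{equation}

We identify an absolutely continuous measure with its density, and $|\rho|$ is the total mass of $\rho$. Statements on densities hold up to null sets of $x$, and conditions on $\nu(x)$ refer to some version of it. The letters $c,C$ denote positive constants, and $u\approx v$ means $cv\le u\le Cv$. The map $t\mapsto G_t$ is weakly right-continuous on $(0,\infty)$, so it will suffice to prove our inequalities for almost every $t$.

For $r>0$, let $\nu_r$ be the restriction of $\nu$ to $(r,\infty)$. Let $\Pi$ be its restriction to $\{|y|>1\}$, and $\Pi^\pm$ the restrictions of $\Pi$ to the two half-lines. Put $T_r=\inf\{t:X_t>r\}$. We use the following standard facts, valid for $t\le t_0$:
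\begin{equation}\label{facts}
\p(T_r\le t)\le Ct\le C'm(t),\qquad \p(\overline X_{t_0}\le r)>0,\qquad n^*\Big(\sup_{s<\zeta}X_s>r\Big)<\infty.
\end{equation}
Let $\Theta$ be the law of $(T_r,X_{T_r})$ on $\{T_r<\infty\}$. Let $\Theta'$ be its part on the event that $X$ does not jump by more than $r$ at $T_r$, so that $\Theta'$ is carried by $\{r\le x\le2r\}$. Finally, set
\[P_s^r(dy)=\p(X_s\in dy,\,\overline X_s\le r),\qquad U_t^r=\int_0^tP_s^r\,ds,\qquad \theta_s=\ind_{(r,\infty)}\cdot(P_s^r*\nu_r).\]

\begin{proposition}\label{ren}
We have $\Theta=\Theta'+\theta_s(dx)\,ds$, and $\bG=\Theta*\bG$ on $\{x>r\}$. In particular, for almost every $t$,
\begin{equation}\label{basic}
G_t=\int_{[0,t)}\Theta'(ds,\cdot)*G_{t-s}+\int_{[0,t]}\bG(du,\cdot)*\theta_{t-u}\qquad\mbox{on }(2r,\infty),
\end{equation}
and for every $t$,
\begin{equation}\label{integ}
G_{[2t]}\ge G_{[t]}*\int_0^t\theta_s\,ds,\qquad G_{[t]}\le\Theta'_{[t]}*G_{[t]}+G_{[t]}*P_{[t]}*\nu_r\qquad\mbox{on }(r,\infty).
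\end{equation}
\end{proposition}

\section{Main results}

For $x_0\ge0$ and $t_0>0$, consider the following property.
\begin{itemize}
\item[$(B_G)$] On each compact subset of $(x_0,\infty)$, the measures $G_t$, $0<t<t_0$, have uniformly bounded densities.
\end{itemize}
It involves neither a rate in $t$ nor a bound at infinity. Proposition \ref{suff} gives a simple sufficient condition for it.

\subsection{Asymptotic results for $t\to0^+$}
Our first theorem is the conjecture in \cite[Section 3.1]{CM}. Its point is the statement on $q_t^*$, since the case of $P_t$ is classical and that of $F_t$ is probably folklore.

\begin{theorem}\label{weak}
Let $\varepsilon>0$, and let $\phi$ be a bounded continuous function vanishing on $(-\infty,\varepsilon]$. Then
\[\lim_{t\to0^+}\frac{\e\,\phi(\overline X_t)}{t}=\lim_{t\to0^+}\frac{\int\phi\,dq_t^*}{{\tt d}^*+N^*(t)}=\int\phi\,d\nu.\]
If $\nu$ is absolutely continuous on $(0,\infty)$, then $G_t/m(t)\to\nu$ in total variation on $(\varepsilon,\infty)$.
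\end{theorem}

In \cite[Theorems 3.1 and 3.2]{CM}, the uniform convergence of $p_t/t$ is an assumption. Local boundedness of $p_t$ turns out to be enough.

\begin{theorem}\label{unif}
Assume that $\nu$ has a uniformly continuous density on some half-line $(r_0,\infty)$. Then $G_t(x)/m(t)\to\nu(x)$ as $t\to0^+$, uniformly on some half-line, if and only if $(B_G)$ holds for some $x_0,t_0$. This property holds for $P$ if and only if it holds for $Q$, and then it holds for $F$.
\end{theorem}

\subsection{Estimates in small $t$ and large $x$ regime}
The only assumption on $\nu$ is now the following.
\begin{itemize}
\item[$(L)$] The restriction of $\nu$ to $(0,\infty)$ has a locally bounded density and unbounded support.
\end{itemize}
We say that a function $u$ belongs to $\mathcal K$ if there are $x_1$ and $C$ such that for all $x\ge x_1$,
\begin{gather}
0<u(x+y)\le Cu(x),\qquad |y|\le1,\label{K1}\\
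\int_{\{|y|>1,\ y\le x-x_1\}}u(x-y)\,\nu(dy)\le Cu(x).\label{K2}
\end{gather}
For fixed $x_0\ge0$ and $t_0>0$, we consider two more properties.
\begin{itemize}
\item[$(K)$] The density $\nu$ belongs to $\mathcal K$ and is bounded away from $0$ on compact subsets of $(x_0,\infty)$.
\item[$(E_G)$] For every $a>x_0$, we have $G_t(x)\approx m_G(t)\,\nu(x)$ for $x>a$ and $0<t<t_0$.
\end{itemize}

\begin{theorem}\label{main}
Assume $(L)$, and fix $x_0\ge0$ and $t_0>0$.
\begin{itemize}
\item[(i)] $(K)$ and $(B_G)$ together imply $(E_G)$.
\item[(ii)] If the potential measure $\int_0^\infty e^{-t}P_t\,dt$ is absolutely continuous, then $(E_G)$ implies $(K)$ and $(B_G)$.
\item[(iii)] Under $(K)$, properties $(B_P)$ and $(B_Q)$ are equivalent, and they imply $(B_F)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
If $(L)$ holds and $X_t$ has a density on $\R$ for all $t>0$, then
\[(E_P)\iff(E_Q)\iff(E_F)\mbox{ and }(B_P)\iff(K)\mbox{ and }(B_P).\]
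In particular $p_t(x)\approx t\nu(x)$ implies $f_t(x)\approx t\nu(x)$, in the same range of $t$ and $x$.
\end{corollary}

\begin{remark}\rm
Unless $\nu$ vanishes on $(0,\infty)$, condition (\ref{CMhyp}) implies $(L)$ and $(K)$ with $x_0=0$. To see (\ref{K2}), split the integral at $y=x/2$. Hence (i) and (iii) contain the two-sided statements of \cite[Theorems 3.4 and 3.5]{CM}. In \cite{CM}, $P_t$ and $\nu$ are assumed absolutely continuous on the positive half-line only. This implies the hypothesis of (ii), except possibly when $X$ is a compound Poisson process minus a driftless subordinator. We do not know whether $(E_P)$ and $(L)$ imply $(E_F)$ in that exceptional case.
\end{remark}

Property $(E_F)$ alone does not imply $(E_P)$, see Section \ref{noconv}. The next result shows that local boundedness cannot be removed from Corollary \ref{cor}.

\begin{theorem}\label{counter}
There is a L\'evy process for which $\nu$ and all $P_t$ are absolutely continuous on $\R$, and $(E_P)$ holds with $x_0=0$ and every $t_0$, but
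\[\operatorname*{ess\,lim\,sup}_{x\to\infty}\frac{f_t(x)}{\nu(x)}=\infty\qquad\mbox{for every }t>0.\]
\end{theorem}

\subsection{Asymptotic results for $x\to\infty$}
Let $\gamma\ge0$, and suppose that
\begin{equation}\label{Lg}
\lim_{x\to\infty}\frac{\nu(x-y)}{\nu(x)}=e^{\gamma y}\quad(y\in\R),\qquad \psi(\gamma):=\log\e\,e^{\gamma X_1}<\infty.
\end{equation}
For $\gamma=0$ this says that $\nu$ is long-tailed. Put
\[\ell_G(t)=\int_{[0,t]\times\R}e^{(t-u)\psi(\gamma)+\gamma y}\,\bG(du,dy).\]
Then $\ell_G=m_G$ when $\gamma=0$, and in general
\[\ell_P(t)=te^{t\psi(\gamma)},\qquad \ell_F(t)=\int_0^te^{(t-u)\psi(\gamma)}\,\e\,e^{\gamma\overline X_u}\,du.\]
The last constant is the one found by Griffin \cite{Gr} for tails. The relevant condition on $\nu$ is the two-sided form of subexponentiality, or of convolution equivalence if $\gamma>0$:
\begin{equation}\label{S}
\lim_{A\to\infty}\limsup_{x\to\infty}\frac1{\nu(x)}\int_{\{|y|>A,\ y<x-A\}}\nu(x-y)\,\nu(dy)=0.
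\end{equation}

\begin{theorem}\label{asym}
Assume $(L)$ and \eqref{Lg}, and fix $t_0>0$. The following are equivalent.
\begin{itemize}
\item[(a)] $G_t(x)/(\ell_G(t)\nu(x))\to1$ as $x\to\infty$, uniformly in $0<t<t_0$.
\item[(b)] Condition \eqref{S} holds, and $(B_G)$ holds for some $x_0$.
\end{itemize}
Moreover, {\rm(a)} holds for $P$ if and only if it holds for $Q$, and then it holds for $F$.
\end{theorem}

For $\gamma=0$, this gives the strong forms of \cite[Theorems 3.6 and 3.7]{CM} without (\ref{CMhyp}) and without monotonicity. The one remaining hypothesis of those theorems is necessary.

\begin{theorem}\label{long}
Assume that $(L)$ holds and that $X_t$ has a density on $\R$ for all $t>0$. Suppose that $p_t(x)/(t\nu(x))\to1$ as $x\to\infty$, uniformly on bounded time intervals. Then $f_t(x)/(t\nu(x))\to1$ in the same sense if and only if $\nu$ is long-tailed.
\end{theorem}

\section{Examples and applications}

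\subsection{Processes with bounded transition densities}
The following criterion applies whenever the characteristic exponent satisfies $\operatorname{Re}\Psi(\xi)\ge c|\xi|^\alpha$ for some $\alpha>0$ and all large $|\xi|$. Its proof is the usual truncation argument, compare \cite{BGK}.

\begin{proposition}\label{suff}
Suppose that $\nu_r$ has a bounded density for each $r>0$, and that $\sup_xp_t(x)\le Ct^{-N}$ for $t\le1$, where $N>0$. Then $(B_P)$ holds with $x_0=0$ and every $t_0$.
\end{proposition}

\begin{proof}
Since $\sup_xp_t(x)$ is non-increasing in $t$, we may take $t\le1$. Fix $a>0$, let $r=a/(4N)$, and let $Y$ be $X$ deprived of its jumps larger than $r$. Its density satisfies $p_t^Y\le Cp_t$, and $p_t\le p_t^Y+tP_t*\nu_r$. The last term is bounded. For $x\ge a$,
\[p_t^Y(x)\le2\sup_z p^Y_{t/2}(z)\,\p(Y_{t/2}\ge a/2).\]
For $\lambda\ge0$ we have $\log\e\,e^{\lambda Y_s}\le Cs(1+\lambda^2)e^{\lambda r}$. Chebyshev's inequality with $\lambda=\log(1/t)/(2r)$ bounds the probability by $Ct^N$.
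\end{proof}

For such processes, under $(L)$, each of the three estimates is therefore equivalent to $(K)$.

\subsection{Tempered L\'evy densities}
Let $X$ be as in Proposition \ref{suff}, with $\nu(x)\sim cx^{-p}e^{-\gamma x^\beta}$ at $+\infty$, where $\beta,\gamma>0$. None of these densities satisfies (\ref{CMhyp}).
\begin{itemize}
\item If $\beta<1$, then $\nu$ is long-tailed and (\ref{S}) holds. Hence $f_t(x)\sim t\nu(x)$ and $q_t^*(x)\sim({\tt d}^*+N^*(t))\nu(x)$.
\item If $\beta=1$ and $p>1$, then (\ref{Lg}) and (\ref{S}) hold, so $f_t(x)\sim\ell_F(t)\nu(x)$. This covers the normal inverse Gaussian processes and the CGMY processes with $0<Y<2$. If the drift is chosen so that $\psi(\gamma)=0$, then $p_t(x)\sim t\nu(x)$, although $\ell_F(t)>t$.
\item If $\beta=1$ and $p\le1$, then (\ref{K2}) fails, and if $\beta>1$, then (\ref{K1}) fails. In both cases $(E_F)$ is false for all $x_0,t_0$.
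\end{itemize}

\subsection{Compound Poisson process with negative drift}\label{noconv}
Let $X_t=Z_t-t$, where $Z$ is compound Poisson with L\'evy density
\[\nu(x)=(1+x)^{-2}+\sum_{k\ge1}2^{-k}\delta_k^{-1}\ind_{[1/k,\,1/k+\delta_k]}(x),\qquad x>0,\]
and $0<\delta_k\le1/k$. Then $|\nu|=2$, and $(L)$ and $(K)$ hold with $x_0=0$. A positive supremum is attained at a jump time, so $F_t\le P_{[t]}*\nu$ on $(0,\infty)$. Since $X$ moves at unit speed between jumps, $P_{[t]}$ has a density bounded by $1+2t$. Thus $(B_F)$ holds, and so does $(E_F)$.

On the other hand, $P_t$ gives mass at least $e^{-2t}(2^{-k}t)^n/n!$ to the interval $n/k-t+[0,n\delta_k]$. If $\delta_k$ decreases fast enough, then $p_t$ is unbounded on every interval of $(0,\infty)$, for every $t>0$. So $(E_P)$ fails.

\section{Proofs}

We first prove Proposition \ref{ren} and three lemmas, and then the theorems in the order in which they were stated.

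\subsection{Proofs of auxiliary results}

\begin{proof}[Proof of Proposition \ref{ren}]
The decomposition of $\Theta$ is the compensation formula for the jumps of $X$. At time $T_r$ the process is at its supremum. Hence, with $X'_u=X_{T_r+u}-X_{T_r}$, we have $\overline X_{T_r+u}=X_{T_r}+\overline{X'}_u$, and $dL_{T_r+u}$, $u\ge0$, is the local time measure of $X'$ at its supremum. Neither $X$ nor $\overline X$ exceeds $r$ before $T_r$. The strong Markov property gives $\bG=\Theta*\bG$ on $\{x>r\}$ in all three cases. Formulas (\ref{basic}) and (\ref{integ}) follow. In (\ref{basic}), the atom of $g$ at the origin does not contribute to the first term, because $\Theta'$ does not charge $\{x>2r\}$.
\end{proof}

\begin{lemma}\label{conc}
Let $\delta,r,t_0>0$.
\begin{itemize}
\item[(a)] For $t<t_0$, we have $G_t((\delta,\infty))\le Cm(t)$ and $G_{[t]}([-\delta,\delta])\ge cm(t)$.
\item[(b)] As $t\to0^+$, the sub-probability measure $\rho_t(dy,dy')=m(t)^{-1}\int_{[0,t]}\bG(du,dy)P^r_{t-u}(dy')$ converges weakly to $\delta_{(0,0)}$.
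\item[(c)] For $t>0$, the measure $U_t^r$ charges $(-\infty,0)$. Moreover, there is a non-zero measure $\kappa_t$ on $[-1,1]$ such that $U_t^r\ge\kappa_t*\Pi^-$ for all $r\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Use (\ref{basic}) with $\delta/3$ in place of $r$. By (\ref{facts}), $\sup_sG_s((\delta/3,\infty))<\infty$. So the first term gives mass at most $Ct$ to $(\delta,\infty)$, and the second has mass at most $|\nu_{\delta/3}|m(t)$. This proves the first bound in (a). Integrating it in time, we get $G_{[t]}(\{|y|>\delta\})=o(m(t))$ as $t\to0^+$; for $G=P$ the negative half-line is covered by stochastic continuity. This gives (b), and also the second bound in (a), since $G_{[t]}$ increases with $t$.

If $U_t^r$ did not charge $(-\infty,0)$, then $X$ would be non-negative on $[0,T_r\wedge t]$. By the strong Markov property it would be a subordinator. For the last claim, keep only the paths which have exactly one jump below $-1$ before time $s$, and which stay in $[-1,1]$ once this jump is removed.
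\end{proof}

We call {\it weight} a bounded positive Borel function $w$ on $\R$ such that, for some $C$ and $\beta$,
\begin{equation}\label{weight}
w(x-y)\le Ce^{\beta|y|}w(x)\quad(x,y\in\R),\qquad \Pi*w\le Cw.
\end{equation}
For example, $w\equiv1$ is a weight. For a positive measure $\rho$, put $\|\rho\|=\sup_x(\rho*w)(x)/w(x)$. This norm is submultiplicative, $\|\rho\|\le C\int e^{\beta|y|}\rho(dy)$, and $\|\nu_r\|<\infty$ for every $r>0$.

Let $P_s^\circ$ be the law of $X_s$ deprived of its jumps of modulus larger than $1$. All its exponential moments are bounded for $s\le t_0$, and
\begin{equation}\label{LI}
e^{-s|\Pi|}P_s^\circ\le P_s\le P_s^\circ*\Lambda,\qquad \Lambda=\sum_{n\ge0}\frac{t_0^n}{n!}\Pi^{*n},\qquad s\le t_0.
\end{equation}
From now on, we write $h(x)=\nu([x-1,x+1])$ for $x>2$.

\begin{lemma}\label{norms}
\begin{itemize}
\item[(a)] For every weight, $\sup_{s\le t_0}\|P_s\|<\infty$, the measure $\Sigma=\sum_{k\ge0}\Theta^{*k}([0,t_0]\times\cdot)$ has finite norm, and $\|G_{[t]}\|\le Cm(t)$ for $t\le t_0$.
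\item[(b)] If $h\in\mathcal K$, then there is a weight $w$ with $w\approx h$ on a half-line $[x_1,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first claim follows from (\ref{LI}), and it gives the third one for $G=P$. Let $\Theta_q=\int_{[0,t_0]}e^{-qs}\Theta(ds,\cdot)$. By Proposition \ref{ren}, $\|\Theta_q\|\le C\,\e\,e^{-qT_r}+C/q$, which is less than $1$ for large $q$. Since $\Sigma\le e^{qt_0}\sum_k\Theta_q^{*k}$, we get $\|\Sigma\|<\infty$.

For $G=F$ or $Q$, iterate the inequality $\bG\le\bG|_{\{x\le r\}}+\Theta*\bG$. The remainder $\Theta^{*n}*\bG$ is carried by $\{x\ge nr\}$. Therefore $G_{[t]}\le\Sigma*(G_{[t]}|_{[0,r]})$, which has norm at most $Cm(t)$.

(b) Take $x_1>2$ and $C$ as in (\ref{K1}) and (\ref{K2}), and $\beta>\log C$. Let $w_0=h$ on $[x_1,\infty)$, and $w_0(x)=h(x_1)e^{\beta(x-x_1)}$ for $x<x_1$. By (\ref{K1}), $w_0$ satisfies the first inequality in (\ref{weight}).

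We claim that $\Pi^+*w_0\le C'w_0$ on $\R$. For $x\le x_1$ this holds because $w_0$ increases there. For $x>x_1$, the jumps $y\le x-x_1$ are covered by (\ref{K2}). The remaining ones contribute at most a constant times
\[\sum_{j\ge0}e^{-\beta j}\,\Pi^+\big(x-x_1+[j,j+1]\big)\le C'\sum_{j\ge0}e^{-\beta j}C^j\,h(x)\le C''h(x).\]

By (\ref{K2}) again, $\Pi^-*w_0\le Cw_0$ on $[x_1,\infty)$. As $\Pi^-$ is carried by $(-\infty,0)$, it follows that $(\Pi^-)^{*n}*w_0\le C^nw_0$ on $[x_1,\infty)$. For small $\epsilon>0$, the function $w=\sum_{n\ge0}\epsilon^n(\Pi^-)^{*n}*w_0$ is thus bounded and comparable to $h$ on $[x_1,\infty)$. It inherits the two global inequalities proved for $w_0$, and $\Pi^-*w\le w/\epsilon$.
\end{proof}

\begin{lemma}\label{upper}
Let $w$ be a weight and let $a>2r>0$. Suppose that $\nu_r\le Cw$, and that $G_t\le C$ on $[a-2r,a]$ for $t<t_0$. Then $G_t\le C'm(t)w$ on $(a,\infty)$ for $t<t_0$.
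\end{lemma}

\begin{proof}
We have $\theta_s\le P_s*\nu_r\le Cw$. By Lemma \ref{norms}(a), the second term of (\ref{basic}) is at most $CG_{[t]}*w\le Cm(t)w$. On $(a,\infty)$, the first term involves $G_{t-s}$ only on $(a-2r,\infty)$. The part coming from $[a-2r,a]$ is at most $C\p(T_r\le t)\ind_{[0,a+2r]}\le Cm(t)w$.

Hence the restriction $\bG^a$ of $\bG$ to $\{x>a\}$ satisfies
\[\bG^a\le Cm(t)w(x)\,dt\,dx+\Theta'*\bG^a\qquad\mbox{on }\{t<t_0\}.\]
We iterate this inequality. The remainder leaves every bounded set of $x$, and $m$ is non-decreasing. So $G_t\le Cm(t)\,\Sigma*w\le C'm(t)w$ on $(a,\infty)$.
\end{proof}

\subsection{Proofs of asymptotic results as $t\to0^+$}

\begin{proof}[Proof of Theorem \ref{weak}]
Take $r=\varepsilon/3$. By (\ref{facts}) and Lemma \ref{conc}(a), the first term of (\ref{basic}) gives mass $O(tm(t))$ to $(\varepsilon,\infty)$. On this half-line, the second term divided by $m(t)$ is the measure
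\begin{equation}\label{mix}
\int\rho_t(dy,dy')\,\ind_{\{x-y>r\}}\,\nu_r(dx-y-y').
\end{equation}
The indicator equals $1$ when $|y|<r$ and $x>\varepsilon$. The first assertion now follows from Lemma \ref{conc}(b) and the continuity of $z\mapsto\int\phi(x+z)\nu_r(dx)$. The second follows in the same way from the continuity of translations in $L^1$.
\end{proof}

\begin{lemma}\label{transfer}
Suppose that $\nu_{r/2}$ has a bounded density, and let $b>a>2r$. All bounds below are uniform in $t<t_0$.
\begin{itemize}
\item[(a)] If $P_t$ has a bounded density on $[a-2r,b]$, then so has $Q_t$ on $(a,b)$.
\item[(b)] If $Q_t$ has a bounded density on $[a-2r,a]$, then so have $P_t$ and $F_t$ on $(a,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (b) follows from Lemma \ref{upper} with $w\equiv1$ and from (\ref{WH}).

For (a), let $\phi\ge0$ be continuous with support in $(a,b)$ and integral $1$. We bound $n^*(\phi(X_t),t<\zeta)$ by applying the Markov property at a time $\eta\in(0,t)$.

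The excursions with $X_\eta\le r$ must pass above $r$ after time $\eta$. Those doing so without a jump larger than $r$ land in $[r,2r]$. By the strong Markov property and the hypothesis on $P$, they contribute at most $Cn^*(\sup_{s<\zeta} X_s>r)$. By the compensation formula, those doing so with a jump larger than $r$ contribute at most $\sup_x\nu_r(x)\int_\eta^tn^*(s<\zeta)\,ds$.

The excursions with $X_\eta>r$ contribute at most $\int_{(r,\infty)}Q_\eta(dy)\,\e\,\phi(y+X_{t-\eta})$. By Theorem \ref{weak}, as $\eta\to0$ this tends to ${\tt d}^*\int\nu_r(dy)\,\e\,\phi(y+X_t)\le{\tt d}^*\sup_x\nu_r(x)$. The three bounds do not depend on $\phi$ or on $t<t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
The density $\nu$ is bounded on $(r_0,\infty)$, so $(B_G)$ is necessary. Assume $(B_G)$, and take $r>2r_0$ and $a>x_0+2r$. Lemma \ref{upper} with $w\equiv1$ gives $G_t\le Cm(t)$ on $(a,\infty)$. So the first term of (\ref{basic}) is $O(tm(t))$, uniformly on $(a+2r,\infty)$. There the density of (\ref{mix}) tends uniformly to $\nu(x)$, by Lemma \ref{conc}(b) and uniform continuity. The last assertion follows from Lemma \ref{transfer}.
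\end{proof}

\subsection{Proofs of estimates}

\begin{proof}[Proof of Theorem \ref{main}, parts {\rm(i)} and {\rm(iii)}]
Under $(K)$, we have $h\approx\nu$ at infinity and $h\in\mathcal K$. Let $w$ be given by Lemma \ref{norms}(b). By $(L)$, $\nu_r\le Cw$ for each $r>0$. In particular $\nu_r$ is bounded, and (iii) follows from Lemma \ref{transfer} with $r$ arbitrarily small.

For (i), let $a>x_0$, and choose $r$ with $a-3r>x_0$. By $(K)$, $w\le C\nu$ on $(a,\infty)$. So the upper bound is Lemma \ref{upper}.

By (\ref{facts}), there is $A$ such that $\inf_{s\le t_0}P_s^r([-A,r])>0$. We keep only the second term of (\ref{basic}). For $x>a$, it gives
\[G_t(x)\ge\int_{[0,t]\times[-r,r]}\bG(du,dy)\int_{[-A,r]}P^r_{t-u}(dy')\,\nu(x-y-y').\]
In this integral $\nu(x-y-y')\ge c\nu(x)$, by $(K)$ and $(L)$. Lemma \ref{conc}(a) gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part {\rm(ii)}]
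Property $(B_G)$ is clear from $(L)$. Fix $a>x_0$. Integrating $(E_G)$ in time, we get
\begin{equation}\label{Eint}
G_{[t]}\approx\nu\int_0^tm(s)\,ds\qquad\mbox{on }(a,\infty),
\end{equation}
with constants independent of $t\le t_0$. Until Step 3 we take $t=t_0/2$. Let $\omega_\delta$ be the restriction of $G_{[t]}$ to $[-\delta,\delta]$, which is non-zero. By (\ref{integ}), for all $r,\delta>0$,
\begin{equation}\label{star}
\nu\ge c\,\omega_\delta*U_t^r*\nu_r\qquad\mbox{on }(a\vee(r+\delta),\infty).
\end{equation}

{\it Step 1: $\nu\ge ch$ at infinity, and $h$ satisfies \eqref{K1}.} Take $r\ge1$ and $A$ large, and then $\delta$ small. The measure $\kappa=\omega_\delta*(U^r_t|_{[-A,A]})$ is then absolutely continuous, compactly supported, and charges both open half-lines. By (\ref{star}), for each $n$ we have $\nu\ge c^n\kappa^{*n}*\nu$ on some half-line.

The convolution of two non-negative integrable functions is lower semicontinuous. So $\kappa*\kappa$ is bounded below on two open intervals $J_-\subset(-\infty,0)$ and $J_+\subset(0,\infty)$. Choose $i,j\ge1$ with $iJ_-+jJ_+\supset[-3,3]$. Then $\kappa^{*(2i+2j)}$ is bounded below on $[-3,3]$, and therefore
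\[\nu(x)\ge c\,\nu([x-3,x+3])\ge ch(x)\qquad\mbox{for almost every large }x.\]
Integrating over $[x-1,x+1]$ gives $h(x)\ge c\,\nu([x-2,x+2])\ge ch(x+y)$ for $|y|\le1$. Since the support of $\nu$ is unbounded, $h$ is eventually positive.

{\it Step 2: $h$ satisfies \eqref{K2}.} By Step 1, $\int_0^t\theta_s\,ds\ge ch$ on some half-line $(x_2,\infty)$ with $x_2>a$. Hence (\ref{integ}) and (\ref{Eint}) give
\[\nu(x)\ge c\int_{x_2}^{x-x_2}h(x-y)\,\nu(dy).\]
By (\ref{star}), Lemma \ref{conc}(c) and Step 1, we also have $\nu(x)\ge c\,(\Pi^-*h)(x)$. Both inequalities hold for almost every large $x$. We average them over $[x-1,x+1]$ and use (\ref{K1}) for $h$, which also takes care of the range $1<y\le x_2$. This proves (\ref{K2}) for $h$. Let $w$ be the weight given by Lemma \ref{norms}(b).

{\it Step 3: $\nu\le Ch$ at infinity.} Take $r=a$. By (\ref{integ}), (\ref{LI}) and (\ref{Eint}), for $t\le t_0$,
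\[\nu\le C_1\,\Theta'_{[t]}*\nu_a+C_2(t)\,G_{[t]}*\Lambda*U^\circ*\nu_a\qquad\mbox{on }(3a,\infty),\]
where $U^\circ=\int_0^{t_0}P_s^\circ\,ds$ and $C_1$ does not depend on $t$. Fix $t$ so small that $C_1\Theta'_{[t]}$ has mass and norm at most $1/4$.

By (\ref{LI}), $U^\circ$ is absolutely continuous, and it has all exponential moments. So we can write $U^\circ=u_1+u_2$, where $u_1\ge0$ is bounded with compact support, and $u_2\ge0$ is so small that $C_2(t)\,G_{[t]}*\Lambda*u_2$ has mass and norm at most $1/4$. Since $w\approx h$ at infinity, $u_1*\nu_a\le Cw$. Moreover $\nu\le Cw$ on $(a,3a]$ by $(L)$. We arrive at
\[\nu_a\le Cw+\rho*\nu_a\quad\mbox{on }\R,\qquad\mbox{where }|\rho|\le\tfrac12\mbox{ and }\|\rho\|\le\tfrac12.\]
By iteration, $\nu_a\le2Cw+\rho^{*n}*\nu_a$, and the last term tends to $0$ in $L^1$. Thus $\nu\approx h$ at infinity, and a version of $\nu$ belongs to $\mathcal K$.

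{\it Step 4: the local lower bound.} Take $r=a/4$ and $t=t_0/2$. By Lemma \ref{conc}(c), $U_t^r$ charges an interval $[-A,-2\delta]$ with $0<\delta<a/4$. Then (\ref{star}) gives
\[\nu(x)\ge c\operatorname*{ess\,inf}_{[x+\delta,\,x+A+\delta]}\nu\qquad\mbox{for almost every }x>a.\]
Starting from the half-line of Step 1 and moving to the left by steps of length $\delta$, we see that $\nu$ is bounded below on compact subsets of $(a,\infty)$. As $a>x_0$ is arbitrary, $(K)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The idea is to place very narrow spikes of $\nu$ along finer and finer lattices. A path which ends in the $k$-th family of spikes avoids some negative jumps of total rate $k$. It compensates for this by making small positive jumps at rate about $k$, and each of these can be the supremum.

{\it Construction.} Let $v(x)=(1+|x|)^{-2}$, $\|u\|_v=\sup|u|/v$ and $[\rho]=\int(1+|y|)^3\rho(dy)$. Then $\|u*\rho\|_v\le[\rho]\,\|u\|_v$ and $[\rho*\rho']\le[\rho][\rho']$.

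For $k\ge1$, take $\epsilon_k,b_k\in(0,1/2)$ and $0<\delta_k\le k^{-2}$. Let $\xi_k$ be a $C^1$ probability density supported in $[k^{-2},k^{-2}+\delta_k]$, and let $\sigma_k$ be the uniform law on $[-\epsilon_k,0]$. Put
\[\pi_0=v\ind_{(0,\infty)},\qquad \pi_k=\sum_{n\ge1}b_k^n\big(k\ind_{\{n=1\}}+n^{-2}\big)\xi_k^{*n},\qquad \nu=\sum_{k\ge0}\pi_k+\sum_{k\ge1}\sigma_k.\]
For $k\ge1$, the norms $\|\pi_k\|_v$ and $\|\pi_k'\|_v$ are finite. Let $A_k=[k-\delta_k,k+k^3\delta_k]$ and $\alpha_k=b_k^{k^3}k^{-6}$. We choose $\epsilon_1,b_1,\delta_1,\xi_1,\epsilon_2,\dots$ in this order, so that $\epsilon_k$ decreases and
\begin{gather}
[\pi_k]\le2^{-k}\epsilon_k,\qquad\quad \sum_{j\le k}\pi_j(A_k)\le2\alpha_k\quad(k\ge2),\label{ch1}\\
\eta_k:=\sum_{j>k}\epsilon_j\le2^{-k}\min\big(\alpha_k,\delta_k,1/\|\pi_k'\|_v\big).\label{ch2}
\end{gather}
This is possible. Indeed, $[\pi_k]\to0$ as $b_k\to0$, uniformly in $\xi_k$. For small $\delta_k$ we have $\pi_k(A_k)=\alpha_k$, and the $\pi_j$ with $j<k$ have bounded densities. Note that $\nu(A_k)\le3\alpha_k$.

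Let $X=\sum_{k\ge0}Z^k+\sum_{k\ge1}S^k$, where the $Z^k$ and $S^k$ are independent compound Poisson processes with L\'evy measures $\pi_k$ and $\sigma_k$. Since $\nu$ is infinite and absolutely continuous, $P_t$ is absolutely continuous \cite[Theorem 27.7]{Sa}. Below $t\le t_0$, and the constants do not depend on $k$.

{\it Decomposition of $p_t$.} Let $z_t^k$ be the density of $Z_t^k$ on $(0,\infty)$, and let $R^k=\sum_{j>k}(Z^j+S^j)$. For $k\ge1$, $z_t^k$ is the convolution of $\pi_k$ with a measure $\lambda$ such that $[\lambda]\le Ct$. The inequality $1+|\sum y_i|\le\prod(1+|y_i|)$ and the exponential formula give
\[\e(1+|R_t^k|)^3\le1+C\eta_k,\qquad k\ge0,\]
where $\eta_0=\sum_j\epsilon_j$. We split $\{X_t>0\}$ according to the least $k$ such that $Z_t^k>0$.

The case $k=0$ contributes a density comparable to $tv$ on $(0,\infty)$. Indeed, $z_t^0\approx tv$ because $\pi_0*\pi_0\le C\pi_0$, and $\p(-A\le R_t^0\le0)\ge c$ for some $A$.

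Let $k\ge1$, and suppose that one of $S^1,\dots,S^k$ jumps before $t$. On this event, the law of $S^1_t+\dots+S^k_t$ is at most its full law convolved with $t\sum_{j\le k}\sigma_j$. So its $\|\cdot\|_v$-norm is at most $Ck/\epsilon_k$. By (\ref{ch1}), this case contributes at most $Ctk2^{-k}v$.

If none of them jumps, the contribution is $c_k(t)e^{-kt}\,\e z_t^k(x-R_t^k)$, where $c_k(t)=\exp(-t\sum_{j<k}|\pi_j|)\approx1$. By the mean value theorem and (\ref{ch2}),
\[\big|\e z_t^k(x-R_t^k)-z_t^k(x)\big|\le Ct\|\pi_k'\|_v\,\e\big(|R_t^k|(1+|R_t^k|)^2\big)\,v(x)\le Ct2^{-k}v(x).\]
Altogether, $p_t\ge ctv$ and $|p_t-\sum_{k\ge1}c_k(t)e^{-kt}z_t^k|\le Ctv$ on $(0,\infty)$. Hence
\begin{equation}\label{pdec}
p_t\approx tv+\sum_{k\ge1}e^{-kt}z_t^k\qquad\mbox{on }(0,\infty).
\end{equation}

{\it Proof of $(E_P)$.} We can realize $Z_t^k$ as a sum of $K_t$ independent variables with density $\xi_k$. Here $K$ is a compound Poisson process on the integers, with jump rates $b_k^n(k\ind_{\{n=1\}}+n^{-2})$. Let $N$ be a standard Poisson process, and let $J$ be an independent compound Poisson process with jump rates $n^{-2}$, $n\ge1$. Then $\p(J_t=n)\approx tn^{-2}$ for $n\ge1$. Comparing generating functions, we find
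\[e^{-kt}\,\p(K_t=n)=e^{t(\pi^2/6-|\pi_k|)}\,b_k^n\,\p(N_{kt}+J_t=n).\]
If $n\ge4ek(t_0\vee1)$, then $\p(N_{kt}<n)\ge1/2$ and $\p(N_{kt}\ge n/2)\le(2ekt/n)^{n/2}\le Ctn^{-2}$. Therefore
\begin{equation}\label{Kt}
e^{-kt}\,\p(K_t=n)\approx t\,b_k^n\,n^{-2},\qquad n\ge4ek(t_0\vee1).
\end{equation}
Fix $a>0$. Only the powers $\xi_k^{*n}$ with $n\ge ak^2/2$ charge $(a,\infty)$. So for all large $k$, (\ref{Kt}) gives $e^{-kt}z_t^k\approx t\pi_k$ on $(a,\infty)$. For the finitely many other $k$, both sides are at most $Ctv$. By (\ref{pdec}), $p_t\approx t\nu$ on $(a,\infty)$.

{\it The supremum.} Fix $t>0$ and let $k$ be large. Consider the event on which:
\begin{itemize}
\item at some time $s<t$ the process $K$ jumps from $k^3-1$ to $k^3$, and it does not jump in $(s,t]$;
\item the processes $Z^j$, $j\ne k$, do not jump in $[0,t]$;
\item the processes $S^1,\dots,S^k$ do not jump in $[0,s]$, and $\sum_{j>k}S_t^j\ge-\delta_k$.
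\end{itemize}
The jump at time $s$ is at least $k^{-2}\ge\delta_k$, so $\overline X_t=X_s\in A_k$ on this event. By (\ref{ch2}), the last inequality in the list has probability at least $1-t2^{-k}$. Unit jumps of $K$ occur at rate at least $kb_k$. Hence, by (\ref{Kt}),
\[F_t(A_k)\ge c\int_0^te^{-ks}\,\p(K_s=k^3-1)\,kb_k\,ds\ge c\,t^2k\,\alpha_k\ge c'\,t^2k\,\nu(A_k).\]
Since $A_k\subset[k-1,\infty)$, the theorem follows.
\end{proof}

\subsection{Proofs of asymptotic results as $x\to\infty$}

\begin{proof}[Proof of Theorem \ref{asym}]
By the uniform convergence theorem for regularly varying functions, the limit in (\ref{Lg}) is locally uniform in $y$. In particular $\nu$ satisfies (\ref{K1}). We have $\e\,e^{\gamma\overline X_{t_0}}<\infty$, since $\overline X_{t_0}$ is at most the supremum of a process with bounded jumps plus the sum of the jumps larger than $1$. Thus
\[\epsilon(r):=\e\big(e^{\gamma\overline X_{t_0}};\,\overline X_{t_0}\ge r\big)\to0\qquad\mbox{as }r\to\infty.\]
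Using (\ref{WH}) for $G=Q$, we also see that $\ell_G$ is bounded on $(0,t_0)$. By Lemma \ref{conc}(a), $\ell_G\ge cm$.

Condition (\ref{S}) implies $(K)$ for large $x_0$. So the last assertion of the theorem follows from Theorem \ref{main}(iii), once the equivalence is proved.

{\it Proof of {\rm(b)}$\Rightarrow${\rm(a)}.} By Theorem \ref{main}(i), $G_t\le Cm(t)\nu$ on a half-line. Let $w\approx\nu$ be the weight used there. We first show that
\begin{equation}\label{neg}
\lim_{A\to\infty}\limsup_{x\to\infty}\,\sup_{s\le t_0}\frac1{w(x)}\int_{y<-A}w(x-y)P_s(dy)=0.
\end{equation}
Use (\ref{LI}). If a sum of $n+1$ terms is below $-A$, then one of them is below $-B$, where $B=A/(n+1)$. So the $n$-th term of $\Lambda$ contributes at most
\[\frac{C^{n+1}}{n!}\Big(\big\|P_s^\circ|_{(-\infty,-B)}\big\|+\frac{n}{w(x)}\int_{y<-B}w(x-y)\,\Pi(dy)\Big).\]
The bracket is at most $C(n+1)$. For fixed $n$, it tends to $0$ uniformly in $s$ as $x\to\infty$ and then $A\to\infty$, by (\ref{S}). This proves (\ref{neg}).

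Now take $r$ large. We have $\theta_s\le Cw$, with $C$ independent of $r\ge1$ and $s\le t_0$. By (\ref{Lg}) and (\ref{neg}),
\[\theta_s(z)/\nu(z)\to\e\big(e^{\gamma X_s};\,\overline X_s\le r\big)\qquad\mbox{as }z\to\infty,\mbox{ uniformly in }s\le t_0.\]
Divide (\ref{basic}) by $m(t)\nu(x)$ and let $x\to\infty$. All the following estimates are uniform in $t<t_0$.

The upper limit of the first term is at most $C\int e^{\gamma z}\Theta'_{[t_0]}(dz)\le C\epsilon(r)$. The second term comes from $\int\bG(du,dy)\,\theta_{t-u}(x-y)$, where the integrand vanishes for $y\ge x-r$. The range $r<y<x-r$ contributes at most $C\nu(x)^{-1}\int_r^{x-r}\nu(x-y)\nu(dy)$. The range $y<-r$ occurs only for $G=P$, and it is controlled by (\ref{neg}). So the upper limits of these two contributions tend to $0$ as $r\to\infty$. Finally, the contribution of $|y|\le r$ converges to
\[\frac1{m(t)}\int_{[0,t]\times[-r,r]}\bG(du,dy)\,e^{\gamma y}\,\e\big(e^{\gamma X_{t-u}};\,\overline X_{t-u}\le r\big).\]
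This differs from $\ell_G(t)/m(t)$ by at most a constant times
\[\epsilon(r)+\int_r^\infty e^{\gamma y}\nu(dy)+\p(\underline X_{t_0}<-r).\]
Letting $r\to\infty$ proves (a).

{\it Proof of {\rm(a)}$\Rightarrow${\rm(b)}.} Property $(B_G)$ is clear for large $x_0$. Fix $t<t_0$. Then $G_{[t]}(x)/\nu(x)\to I:=\int_0^t\ell_G(s)\,ds$. By Proposition \ref{ren}, for $x>r$,
\[G_{[t]}(x)\ge\int_{[0,t]\times\R}\bG(du,dy)\int U^r_{t-u}(dy')\,\ind_{\{x-y>r\}}\,\nu_r(x-y-y').\]
Consider the part of this integral where $|y|\le r$ and $|y'|\le r$. Divided by $\nu(x)$, it has a limit as $x\to\infty$, and this limit increases to $I$ as $r\to\infty$. Hence the rest of the integral, divided by $\nu(x)$, tends to $0$ as $x\to\infty$ and then $r\to\infty$.

We bound this rest from below, keeping only $u\le t/2$. By Lemma \ref{conc}(a),(c) and (\ref{K1}), the region $|y|\le1$, $y'<-r$ contributes at least $c\int_{y<-r-1}\nu(x-y)\nu(dy)$. By (a), $G_{[t/2]}\ge c\nu$ on a half-line. So the region $r<y<x-r-1$, $|y'|\le1$ contributes at least $c\int_r^{x-r-1}\nu(x-y)\nu(dy)$. In both bounds $c$ is independent of $r$, for $r$ large. This gives (\ref{S}) outside a null set of $x$, and (\ref{K1}) removes the exception.
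\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
Sufficiency is contained in Theorem \ref{asym}. Conversely, suppose that both limits hold. By Theorem \ref{main}(ii), $\nu$ satisfies (\ref{K1}). The measures $F_s$ are absolutely continuous on $(0,\infty)$, see \cite{Ch} and \cite[Section 2]{CM}. For $x>2A$, identity (\ref{Sp}) reads
\begin{multline*}
tf_t(x)=\int_0^t\bigg(\int_{[0,A]}f_{t-s}(x-y)\,\mu_s(dy)+\int_{[0,A]}p_s(x-y)\,F_{t-s}(dy)\\
+\int_A^{x-A}p_s(y)f_{t-s}(x-y)\,dy\bigg)ds.
\end{multline*}
Put $D_A(x)=\nu(x)^{-1}\int_A^{x-A}\nu(y)\nu(x-y)\,dy$. If $A$ is large enough, depending on $t$, the last term contributes between $\frac1{24}t^3D_A(x)\nu(x)$ and $t^3D_A(x)\nu(x)$. Therefore $\lim_A\limsup_xD_A(x)\le24/t$. Since $t$ is arbitrary, this limit is $0$.

Now take $t=1$, and consider the probability measure
\[\kappa=\int_0^1(1-s)(\mu_s+F_s)\,ds=\alpha\delta_0+k(y)\,dy\]
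on $[0,\infty)$, where $\alpha<1$. With $k_A=k\ind_{[0,A]}$, the identity gives
\begin{equation}\label{harm}
\lim_{A\to\infty}\operatorname*{ess\,lim\,sup}_{x\to\infty}\Big|\frac{(k_A*\nu)(x)}{\nu(x)}-(1-\alpha)\Big|=0.
\end{equation}

Let $x_n\to\infty$ and $v_n(z)=\nu(x_n+z)/h(x_n)$. By (\ref{K1}), the functions $v_n$ are eventually uniformly bounded on each compact set. Along a subsequence they converge, weakly$^*$ on compact sets, to some $v\ge0$ with $\int_{-1}^1v=1$. Then $k_A*v_n\to k_A*v$ locally uniformly. By (\ref{harm}), it follows that $v_n\to v$ in $L^\infty_{\rm loc}$ and that $v=\sigma*v$, where $\sigma=k/(1-\alpha)$ is a probability density.

By Deny's theorem \cite{De}, a non-negative locally integrable solution of $v=\sigma*v$ is a mixture of the functions $e^{\beta z}$ for which $\int e^{-\beta y}\sigma(y)\,dy=1$. As $\sigma$ is carried by $(0,\infty)$, only $\beta=0$ qualifies. So $v=1/2$, whatever the sequence $(x_n)$. Hence $\nu(x+\cdot)/h(x)\to1/2$ in $L^\infty_{\rm loc}$ as $x\to\infty$. It follows that $h$ is long-tailed and that $\nu\sim h/2$ outside a null set.
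\end{proof}

\end{document}
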